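\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\MTF}{\mathsf{MTF}}
\newcommand{\RLX}{\texttt{RLX}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pat}{P\v{a}tra\c{s}cu}

\title{Local Decodability of the Burrows-Wheeler Transform\\ over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \texttt{bzip} compressor applies the Burrows-Wheeler Transform (BWT), the Move-to-Front transform (MTF), and run-length and entropy coding. Sinha and Weinstein (STOC '19) showed that, over an alphabet of \emph{constant} size, $O(n\lg n\lg t/t)+n^{1-\Omega(1)}$ bits on top of the compressed size suffice to recover any character of an $n$-letter text in time $t$. Their method gives nothing once the alphabet has $\lg n$ letters.

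We remove the assumption on the alphabet. For every alphabet size $\sigma\le n$, decoding in time $t$ is possible with redundancy $\tO(n/t^{1/6})+O(\sigma\lg n)$. If a further $o(1)$ bits per run of the BWT are allowed, the redundancy is $\tO(n/t+n^{3/4})+O(\sigma\lg n)$. We also strengthen the bound for constant alphabets: the factor $\lg t$ disappears for polylogarithmic $t$, and the term $n/t$ is replaced by a measure of repetitiveness that can be polynomially smaller.

The main component is a locally decodable MTF code for arbitrary alphabets. It never stores the MTF stack. It follows a single symbol through the stack, using approximate stack positions and function inversion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Block-sorting compressors such as \texttt{bzip2} work in three stages. The Burrows-Wheeler Transform \cite{BW} permutes a text $x\in\Sigma^n$ into a string $L=\BWT(x)$ in which characters with similar contexts are neighbors. The Move-to-Front transform \cite{BSTW} replaces each character of $L$ by its depth in a stack ordered by recency. Finally, runs of zeros are replaced by their lengths and the result is entropy coded. We write $|\RLX(L)|$ for the size of the output in bits. The first two stages are both undone sequentially, so the output gives no direct access to the text. Sinha and Weinstein \cite{SW} asked what such access costs.

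\begin{quote}
\textbf{Problem 1.} \emph{How many bits $r$ must be stored beyond $|\RLX(L)|$ in order to return any given character $x_i$ in time $t$?}
\end{quote}

For alphabets of constant size, the FM-index \cite{FM} gives $r=\tO(n/\sqrt t)$, and the main theorem of \cite{SW} gives
\begin{equation}\label{eq:SW}
r=O\!\left(\frac{n\lg n\lg t}{t}\right)+n^{1-\Omega(1)} .
\end{equation}
We know of no later improvement of this bound. It has two limitations.

The first is the alphabet. The data structure of \cite{SW} labels tree nodes with permutations of the entire MTF stack. For $\sigma=|\Sigma|$, its locally decodable MTF code has the additive term $n^{1-1/(3\sigma+7)}$, which is $\Omega(n)$ once $\sigma\ge\lg n$. The obvious alternative is to store a copy of the stack at regular intervals. This gives $r=\tO(n\sqrt{\sigma/t})$, which is useless unless $t>\sigma$. For texts made of words, tokens or integers, where $\sigma$ can be $n^{\Omega(1)}$, neither method gives redundancy $o(n)$ in polylogarithmic time.

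The second is that \eqref{eq:SW} is proportional to the length of the text, however repetitive the text is. Let $d_\ell(x)$ be the number of distinct substrings of $x$ of length $\ell$, and put
\[
\delta_T(x):=\max_{T\le\ell\le n}\frac{d_\ell(x)}{\ell}.
\]
We always have $\delta_T(x)\le n/T$. If $x$ arises from $e$ substitutions in a concatenation of copies of a string $z$, then $d_\ell(x)\le |z|+e\ell$. Hence $\delta_T(x)\le |z|/T+e$, whatever the number of copies.

Our main result addresses both limitations.

\begin{theorem}[Local Decoding of BWT over any Alphabet]\label{thm:main}
Let $x\in\Sigma^n$ with $\sigma\le n$, and let $\rho$ be the number of runs in $L=\BWT(x)$. For all integers $T\in[n]$ and $g\ge1$, there is a word-RAM data structure of
\[
|\RLX(L)|+\tO\!\left(\delta_T(x)+\frac{\rho}{g}+n^{3/4}\right)+O(\sigma\lg n)
\]
bits that returns any $x_i$ in worst-case time $\tO(Tg^5)$. In particular, for every $t\in[n]$ and every constant $c$, time $O(t)$ is achieved with either of the redundancies
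\begin{enumerate}
\item[(a)] $\tO(n/t^{1/6})+O(\sigma\lg n)$,
\item[(b)] $\rho/\lg^c n+\tO(n/t+n^{3/4})+O(\sigma\lg n)$.
\end{enumerate}
\end{theorem}

The factors hidden by $\tO$ do not depend on $\sigma$, and the term $O(\sigma\lg n)$ is the cost of a table of symbol frequencies. By (a), polylogarithmic time suffices for any $n/\mathrm{polylog}\,n$ redundancy beyond that table. If the last stage is a prefix code, as in \texttt{bzip2}, the compressed text has at least $\rho$ bits. Part (b) then says that the $\tO(n/t)$ trade-off of \cite{SW} holds over \emph{every} alphabet, at the price of a factor $1+o(1)$ on the compressed size.

Our second result sharpens \eqref{eq:SW} in its own setting. Let $\lambda(s):=\lg s/\lg(\lg n/\lg s)$.

\begin{theorem}[Constant Alphabets]\label{thm:const}
Let $\sigma=O(1)$. There is a constant $\eps>0$ such that, for all $x\in\Sigma^n$, $T\in[n]$ and $\lg n\le s\le n^{\eps}$, any $x_i$ can be returned in time $O(T\lambda(s)+\lg n)$ with redundancy
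\[
O\!\left(\min\left\{\frac nT,\ \delta_T(x)\lg n\right\}\cdot\lg n+\frac{n\lg n}{s}\right).
\]
\end{theorem}

Taking $s=t$ and $T=\lceil t/\lambda(t)\rceil$ gives time $O(t)$ and $r=O(n\lg n\cdot\lambda(t)/t)$. This is never worse than \eqref{eq:SW}, and it is $O(n\lg n/t)$ for polylogarithmic $t$. Taking $s=n^\eps$ gives polynomially smaller redundancy in polylogarithmic time whenever $\delta_T(x)\le n^{1-\Omega(1)}$.

The hard part of Theorem~\ref{thm:main} is the MTF stage. It is handled by the following result, which makes no reference to the BWT.

\begin{theorem}[Locally Decodable MTF over any Alphabet]\label{thm:mtf}
For every $y\in\Sigma^n$ with $\sigma\le n$ and every $g\ge1$, there is a data structure of $H_0(\MTF(y))+\tO(n/g+n^{3/4})+O(\sigma\lg n)$ bits that answers \textsc{Access} and \textsc{Rank} queries on $y$ in time $\tO(g^5)$.
\end{theorem}

The statement one would most like is part (b) without the term $\rho/\lg^c n$, that is, exponent $1$ in place of $1/6$ in part (a). We have neither proved nor refuted it, and we do not claim that $1/6$ is optimal.

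\paragraph{Techniques.}
We treat MTF decoding as a dominance counting problem on the pairs formed by consecutive occurrences of a symbol. These pairs are too expensive to store. A sparse sample of them, however, locates the previous occurrence of any symbol to within $\tO(g)$ stack positions. The approximate locations form an \emph{implicit} point set, in the sense that each point can be recomputed quickly from one MTF symbol. We count exactly in this set by function inversion. The resulting counts differ from the true ones only through the few requests that land close to the symbol being followed, and these can be resolved one at a time.

\subsection{Related Work}

The closest work is \cite{SW}. From it we take Problem~1, the benchmark, and the plan of combining a \textsc{Rank} structure on $L$ with shortcuts into $L$. Section~\ref{sec:constrank} is a reparametrization of their construction, which rests on the augmented B-trees of \Pat\ \cite{Pat}. They also prove a lower bound for a restricted class of data structures. We prove no lower bounds here.

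Compressed indexes and sequence representations for large alphabets are well developed \cite{FMMN,BCGNN}, but they avoid MTF and are measured against empirical entropies. Such bounds do not imply ours. If every MTF depth is $\sigma-2$ or $\sigma-1$, then $|\RLX(L)|\le n$. Yet any $\sigma-1$ consecutive characters of $L$ are distinct, so every long interval of $L$ has entropy $\Omega(\lg\sigma)$ per character.

Expressing a stack depth as a count of last occurrences goes back to work on LRU caches \cite{BK}. Time-space trade-offs for inverting a function are due to Hellman \cite{Hellman} and Fiat and Naor \cite{FN}; for recent work see \cite{KK,DGYZ}. Aronov, Cardinal, Dallant and Iacono \cite{ACDI} applied them to range searching in implicit sets, with the same cubic trade-off as in Lemma~\ref{lem:count}(b). We do not claim that tool as new. We include a short proof of the form we need, using the rainbow tables of Oechslin \cite{Oechslin}. The new step is the reduction of MTF decoding to such counting, in Sections~\ref{sec:windows}--\ref{sec:labels}.

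Our shortcuts are a block tree \cite{BGG} cut off at block length $T$, analyzed as in \cite{KNP}, where the measure $\delta_1$ is studied. Sparser sampling for collections of similar sequences appears in \cite{MNSV}. The structure of \cite{GNP} gives logarithmic access time in $O(\rho\lg(n/\rho))$ words, which is not succinct with respect to $|\RLX(L)|$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} reduces Theorem~\ref{thm:main} to two components and outlines the main one. Section~\ref{sec:mtf} contains the MTF index and the proof of Theorem~\ref{thm:mtf}. Section~\ref{sec:rlx} builds the \textsc{Rank} structures over $\RLX$, and Section~\ref{sec:short} builds the shortcuts.

\section{Background and Preliminaries}\label{sec:prelim}

The alphabet is $\Sigma=\{0,\dots,\sigma-1\}$ with $\sigma\le n$. Logarithms are binary, and $\tO$ hides factors $\lg^{O(1)}n$. If a string $y$ contains each letter $c$ exactly $n_c$ times, then $H_0(y):=\sum_c n_c\lg(|y|/n_c)$. An \textsc{Access} query returns $y_i$. A \textsc{Rank} query returns $rk_y(c,i):=|\{k\le i:y_k=c\}|$. We use the word RAM with word size $w=\Theta(\lg n)$. All our query algorithms are deterministic, and their time bounds hold in the worst case.

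\subsection{The Burrows-Wheeler Transform}

As usual, $x$ ends with a smallest symbol that occurs nowhere else. Sort the $n$ rotations of $x$. The string $L=\BWT(x)$ lists their last characters in this order. Let $\pos(j)$ be the rank of the rotation that ends at $x_j$, and let $C_c$ be the number of characters of $x$ smaller than $c$.

\begin{fact}[LF Property \cite{BW,FM}]\label{fact:LF}
We have $L_{\pos(j)}=x_j$, and $\pos(j-1)=C_{x_j}+rk_L(x_j,\pos(j))$ for $j\ge2$.
\end{fact}

\subsection{Compressing BWT}

The MTF encoder keeps the letters in a stack, initially with letter $c$ at depth $c$. For each input character it outputs the current depth of that letter and then moves the letter to depth $0$.

Parse $\MTF(L)$ into \emph{tokens}. Each nonzero depth is a token. Each maximal run of zeros is a token of a second kind, named by its length. Let $\bar m$ be the token string and $N$ its length. Each run of $L$ yields one or two tokens, so $\rho\le N\le2\rho$. As in \cite[Section 5]{SW}, we measure space against
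\[
|\RLX(L)|:=H_0(\bar m),
\]
which is at most the output length of any prefix code for the tokens. Let $\kappa$ be the number of distinct lengths of runs of zeros. These lengths sum to at most $n$, so $\kappa\le\sqrt{2n}$.

\subsection{Two Theorems of \Pat}

The first is the locally decodable arithmetic code of \cite[Theorem 1]{Pat}, taken with logarithmic query time.

\begin{theorem}[\cite{Pat}]\label{thm:arith}
An array $A$ of $N$ elements over an alphabet of $d$ letters can be stored in $H_0(A)+O(d\lg N)+\tO(N^{3/4})$ bits, with access to any element in time $O(\lg N)$.
\end{theorem}

The second is needed only for Theorem~\ref{thm:const}. An \emph{aB-tree} over an array in $\Gamma^{B^h}$ is a complete $B$-ary tree whose nodes carry values from a set $\Phi$. The value of a leaf is a function of its array element, and the value of an internal node is a function of the values of its children. A query walks from the root to a leaf and spends constant time at each node, given the values of the children packed in a word. Let $\mathcal N(\varphi)$ be the number of arrays with root value $\varphi$.

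\begin{theorem}[\cite{Pat}]\label{thm:ab}
If $B=O(w/\lg(B^h+|\Phi|))$, an aB-tree with known root value $\varphi$ can be stored in $\lg\mathcal N(\varphi)+2$ bits with query time $O(h)$. This uses tables of $O(|\Gamma|+|\Phi|^{B+1}+B|\Phi|^B)$ words, which depend only on $B$, $h$ and the rules of the tree.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

Theorem~\ref{thm:main} combines two components. The first is the core of the paper.

\begin{theorem}[\textsc{Rank} over $\RLX$]\label{thm:rank}
For every $L\in\Sigma^n$ with $\rho$ runs and every $g\ge1$, there is a data structure of
$|\RLX(L)|+\tO(\rho/g+\rho^{3/4}+\kappa)+O(\sigma\lg n)$
bits that answers \textsc{Access} and \textsc{Rank} queries on $L$ in time $\tO(g^5)$.
\end{theorem}

\begin{lemma}[Shortcuts]\label{lem:short}
Suppose that \textsc{Access} and \textsc{Rank} on $L=\BWT(x)$ take time $t'$. For every $T\in[n]$, a further
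$O\big((\min\{n/T,\,(\delta_T(x)+1)\lg n\}+\sigma)\lg n\big)$
bits suffice to return any $x_i$ in time $O(Tt'+\lg n)$.
\end{lemma}

Since $\rho^{3/4}+\kappa=O(n^{3/4})$, these two statements give the general bound of Theorem~\ref{thm:main}. For part (a), let $T=g$ be $t^{1/6}$ divided by a suitable power of $\lg n$, rounded down, and use $\delta_T(x)\le n/T$, $\rho\le n$ and $t\le n$. For part (b), let $g$ be a large enough power of $\lg n$, and let $T$ be $t$ divided by a suitable power of $\lg n$, rounded down. If these choices give $T=0$, then $t$ is polylogarithmic, and storing $x$ uncompressed meets the bound.

\subsection{Proof Overview of Theorem~\ref{thm:rank}}

Call each input character of the MTF encoder a \emph{request}. Fix an occurrence of a symbol, and consider finding its next occurrence. The symbol starts at depth $0$. It sinks by one whenever a deeper symbol is requested, and it reappears when the requested depth equals its own. Simulating this can take $\sigma$ steps or more, but most of the steps are uninteresting. If a request lands far above or far below our symbol, a rough idea of where it lands already determines its effect.

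We therefore assign to each request a \emph{window} of earlier positions that contains the previous occurrence of the requested symbol. The window covers only $\tO(g)$ entries of the current stack, and it can be computed from the requested depth and an index of $\tO(N/g)$ bits. Requests whose windows miss our occurrence are counted in bulk, at a cost of $\tO(g^3)$ per count. The others, which we call \emph{threats}, are examined in order of time. Each request threatens $\tO(g)$ occurrences, so an occurrence has $\tO(g)$ threats on average.

This lets us move along the occurrences of a symbol in time $\tO(g^4)$ per step on average. We store the name and rank of the symbol at a $1/g$ fraction of the occurrences. These labels are spaced by accumulated work rather than by number of steps, which turns the average bound into the worst-case bound $\tO(g^5)$.

\section{A Locally Decodable MTF Code and Rank Data Structure}\label{sec:mtf}

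In this section we build an index that works on top of any representation of the MTF output. We allow weights, which will account for run lengths in Section~\ref{sec:rlx}.

\begin{theorem}\label{thm:index}
Let $y\in\Sigma^N$ and $m=\MTF(y)$, and let $\omega_1,\dots,\omega_N$ be positive integers with sum at most $n$. Suppose that any pair $(m_j,\omega_j)$ can be read in time $\tau\ge1$. For every $g\ge1$, there is an index of $\tO(\lceil N/g\rceil)+O(\sigma\lg n)$ bits with which $y_j$ and
\[
\Omega(c,j):=\sum_{k\le j,\ y_k=c}\omega_k
\]
can be computed, for any $c$ and $j$, in time $\tO(g^5\tau)$.
\end{theorem}

Theorem~\ref{thm:mtf} follows by taking unit weights and storing $m$ with Theorem~\ref{thm:arith}.

\paragraph{Setup and Notation.}
The integers $1-\sigma,\dots,N$ are called \emph{items}. Item $-c$ stands for the initial stack entry of letter $c$, and item $j\ge1$ stands for the occurrence $y_j$. Request $j$ \emph{kills} the latest earlier item with the letter $y_j$. We denote that item by $p(j)$. If $p(j)=i$ we write $\nxt(i)=j$, and if $i$ is never killed we write $\nxt(i)=\infty$. Item $i$ is \emph{live at time $j$} if $i<j\le\nxt(i)$.

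For a function $q:[N]\to\{-\sigma,\dots,N\}$, and for $i\ge-\sigma$ and $j\in[N+1]$, put
\[
D_q(i,j):=|\{k<j: q(k)>i\}| .
\]

\subsection{Properties of MTF Encoding}

Just before request $j$, the stack consists of the $\sigma$ items live at time $j$, with larger items nearer the top. For $-\sigma\le i<j$, let $R(i,j)$ be the number of items larger than $i$ that are live at time $j$. There are $j-1-i$ items strictly between $i$ and $j$, and $D_p(i,j)$ of them were killed before time $j$. Therefore
\begin{equation}\label{eq:R}
R(i,j)=j-1-i-D_p(i,j).
\end{equation}
The function $R(\cdot,j)$ decreases from $R(-\sigma,j)=\sigma$ to $R(j-1,j)=0$ in steps of $0$ or $1$. At a live item it equals the depth of that item. In particular $m_j=R(p(j),j)$, and for every item $i$ live at time $j$,
\begin{equation}\label{eq:compare}
p(j)=i\iff m_j=R(i,j),\qquad\qquad p(j)>i\iff m_j<R(i,j).
\end{equation}

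\subsection{Counting in an Implicit Point Set}

We need to list the preimages of a value under a function that we can only evaluate. The proof of the next lemma is deferred to Section~\ref{sec:listproof}.

\begin{lemma}\label{lem:list}
Let $\beta$ map $\{0,\dots,N-1\}$ to itself, with at most $g$ preimages per value, and suppose that $\beta$ can be evaluated in time $\tau\ge1$. Then $\tO(\lceil N/g\rceil)$ bits suffice to list $\beta^{-1}(v)$, for any given $v$, in time $\tO(g^3\tau)$.
\end{lemma}

From now on, let $\Lambda:=\lceil\lg(\sigma+N+1)\rceil$ and $E:=g\Lambda$.

\begin{lemma}\label{lem:count}
Let $q:[N]\to\{-\sigma,\dots,N\}$.
\begin{enumerate}
\item[(a)] With $\tO(\lceil N/g\rceil)$ bits, and without evaluating $q$, one can compute in time $\tO(1)$ an integer $\tilde D_q(i,j)$ with $|\tilde D_q(i,j)-D_q(i,j)|\le E$.
\item[(b)] If $q$ can be evaluated in time $\tau\ge1$, then with $\tO(\lceil N/g\rceil)$ bits one can compute $D_q(i,j)$ exactly in time $\tO(g^3\tau)$.
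\end{enumerate}
\end{lemma}

\begin{proof}
For each level $h\in\{0,\dots,\Lambda-1\}$, give $k\in[N]$ the key
\[
\mathrm{key}_h(k):=\big(\lfloor (q(k)+\sigma)/2^h\rfloor,\ k\big).
\]
Sort the $N$ keys lexicographically and store those of ranks $g,2g,\dots$. For a pair $z$, let $r_h(z)$ be the number of keys smaller than $z$. Let $b_h(z)$ be the number of stored keys smaller than $z$, which a binary search finds. The keys with $b_h=b$ are exactly those whose ranks lie in $(bg,(b+1)g]$. Hence
\begin{equation}\label{eq:rem}
r_h(z)=g\cdot b_h(z)+\big|\{k: b_h(\mathrm{key}_h(k))=b_h(z),\ \mathrm{key}_h(k)<z\}\big|,
\end{equation}
and the last term lies in $\{0,\dots,g-1\}$.

The set $\{i+\sigma+1,\dots,2^\Lambda-1\}$ is a disjoint union of at most $\Lambda$ dyadic intervals $[u2^h,(u+1)2^h)$ with $h<\Lambda$. Such an interval contributes $r_h(u,j)-r_h(u,1)$ to $D_q(i,j)$. Dropping the last term of \eqref{eq:rem} changes each contribution by less than $g$. This proves (a).

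For (b), apply Lemma~\ref{lem:list} at each level to the function $k-1\mapsto b_h(\mathrm{key}_h(k))$. It has at most $g$ preimages per value and can be evaluated in time $\tO(\tau)$. To obtain the last term of \eqref{eq:rem}, list the preimages of $b_h(z)$ and compare their keys with $z$.
\end{proof}

\subsection{Windows}\label{sec:windows}

We cannot evaluate $p$, so only part (a) of Lemma~\ref{lem:count} applies to it. We use that part to construct two functions that we \emph{can} evaluate and that enclose $p$.

\begin{lemma}\label{lem:window}
With $\tO(\lceil N/g\rceil)$ bits, one can compute from $j$ and $m_j$, in time $\tO(1)$, integers $q^-(j)$ and $q^+(j)$ such that
\[
-\sigma\le q^-(j)<p(j)\le q^+(j)<j,
\]
and such that the window $W_j:=(q^-(j),q^+(j)]$ contains at most $4E+2$ items live at time $j$.
\end{lemma}

\begin{proof}
Store the structure of Lemma~\ref{lem:count}(a) for $p$. By \eqref{eq:R}, it gives an integer $\tilde R(i,j)$ within $E$ of $R(i,j)$. This estimate need not be monotone in $i$. Even so, for any threshold $\theta$, bisection starting from $(\ell,u)=(-\sigma,j-1)$ maintains the conditions
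\[
\big(\ell=-\sigma\ \text{ or }\ \tilde R(\ell,j)>\theta\big)\quad\text{and}\quad\big(u=j-1\ \text{ or }\ \tilde R(u,j)\le\theta\big),
\]
and ends with $u=\ell+1$ after $O(\lg n)$ steps.

Let $q^-(j)$ be the final $\ell$ for $\theta=m_j+E$. Either $\ell=-\sigma$ or $R(\ell,j)>m_j$, and in both cases $\ell<p(j)$. Moreover $R(u,j)\le m_j+2E$; when $u=j-1$ this holds because $R(j-1,j)=0$. Thus $R(q^-(j),j)\le m_j+2E+1$.

Let $q^+(j)$ be the final $u$ for $\theta=m_j-E-1$. Either $u=j-1$ or $R(u,j)<m_j$, and in both cases $u\ge p(j)$. Moreover $R(\ell,j)\ge m_j-2E$; when $\ell=-\sigma$ this holds because $R(-\sigma,j)=\sigma>m_j$. Thus $R(q^+(j),j)\ge m_j-2E-1$.

The number of live items in $W_j$ is $R(q^-(j),j)-R(q^+(j),j)\le4E+2$.
\end{proof}

Request $j$ is a \emph{threat} to item $i$ if $i\in W_j$ and $i$ is live at time $j$. Let $\nu(i)$ be the number of threats to $i$. By Lemma~\ref{lem:window},
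\begin{equation}\label{eq:threats}
\sum_i\nu(i)\le(4E+2)N .
\end{equation}

\subsection{Finding the Next Occurrence}

\begin{lemma}\label{lem:next}
With $\tO(\lceil N/g\rceil)$ bits, $\nxt(i)$ can be computed for any item $i$ in time $\tO\big((\nu(i)+1)\,g^3\tau\big)$.
\end{lemma}

\begin{proof}
The functions $q^-$ and $q^+$ can be evaluated in time $\tO(\tau)$. Store the structure of Lemma~\ref{lem:count}(b) for each of them. Fix $i$, and put
\[
U(j):=D_{q^-}(i-1,j),\qquad V(j):=D_{q^+}(i-1,j)-D_{q^-}(i-1,j).
\]
Both can be computed in time $\tO(g^3\tau)$. The number $U(j)$ counts the requests $k<j$ with $q^-(k)\ge i$, and all of these have $p(k)>i$. The number $V(j)$ counts the requests $k<j$ with $i\in W_k$. Every other request $k<j$ has $p(k)\le q^+(k)<i$. Consequently
\begin{equation}\label{eq:split}
D_p(i,j)=U(j)+\big|\{k<j: i\in W_k,\ p(k)>i\}\big|.
\end{equation}

The algorithm sets $e:=0$ and performs the following steps for $a=1,2,\dots$
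\begin{enumerate}
\item By binary search on the nondecreasing function $V$, find the $a$-th request $j$ with $i\in W_j$. If there is none, return $\infty$.
\item Compute $R:=j-1-i-U(j)-e$.
\item If $m_j=R$, return $j$. If $m_j<R$, increase $e$ by one.
\end{enumerate}

We claim that whenever Step 2 is reached, $i$ is live at time $j$ and $e$ equals the last term of \eqref{eq:split}. Assume this for the earlier rounds. In each of them $R$ was the true depth of $i$, by \eqref{eq:R} and \eqref{eq:split}. So by \eqref{eq:compare}, Step 3 classified the request correctly. This shows that $e$ is correct and that none of those requests killed $i$. The request that kills $i$ has $i$ in its window, so no other request before $j$ killed $i$ either. Finally $i\le q^+(j)<j$. This proves the claim.

It follows that the algorithm stops exactly at $\nxt(i)$, and returns $\infty$ only if $i$ is never killed. Every round that passes Step 1 handles a new threat to $i$, so there are at most $\nu(i)+1$ rounds. Each round makes $O(\lg n)$ evaluations of $U$ and $V$.
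\end{proof}

\subsection{Labels and \textsc{Rank} Queries}\label{sec:labels}

We now prove Theorem~\ref{thm:index}. The items with letter $c$ form a \emph{chain} $-c,\ \nxt(-c),\ \nxt(\nxt(-c)),\dots$ Label the first and last item of every chain. Then scan each chain from its second item, adding $\nu(i)+1$ to a counter at item $i$. Whenever the counter exceeds $gE$, label the current item and reset the counter to zero. By \eqref{eq:threats}, the number of labels is at most
\[
2\sigma+\frac{(4E+3)N}{gE}\le2\sigma+\frac{7N}{g}.
\]
By construction, every stretch of consecutive unlabeled items in a chain satisfies
\begin{equation}\label{eq:stretch}
\sum_{i\in\text{stretch}}(\nu(i)+1)\le gE=\tO(g^2).
\end{equation}
For a labeled item $i$ with letter $c$ we store $i$, $c$, $\Omega(c,i)$ and $\nxt(i)$, where $\Omega(c,i)=0$ for $i\le0$. We keep these records in two sorted lists, one ordered by $i$ and one by $(c,i)$. Together with Lemmas~\ref{lem:window} and~\ref{lem:next}, the space is $\tO(\lceil N/g\rceil)+O(\sigma\lg n)$ bits.

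\paragraph{Computing $y_j$.} Starting from item $j$, apply $\nxt$ until a labeled item is reached, and return its letter.

\paragraph{Computing $\Omega(c,j)$.} Find the largest labeled item $i\le j$ with letter $c$. It exists because $-c$ is labeled. Initialize a total to the stored value $\Omega(c,i)$, and move to the stored item $\nxt(i)$. While the current item $k$ is at most $j$, add $\omega_k$ to the total and move to $\nxt(k)$. Every such $k$ is unlabeled, by the choice of $i$.

\medskip
Both procedures invoke Lemma~\ref{lem:next} only on items of a single unlabeled stretch. By \eqref{eq:stretch}, they take time $\tO(g^2\cdot g^3\tau)$. This proves Theorem~\ref{thm:index}. \qed

\subsection{Proof of Lemma~\ref{lem:list}}\label{sec:listproof}

If $N<4g^3$, we store nothing and evaluate $\beta$ everywhere. Otherwise choose a prime $P\in[N,2N]$ and extend $\beta$ to $\mathbb Z_P$ by $\beta(k):=k$ for $k\ge N$. Each value still has at most $g$ preimages. The added elements are discarded from the output. Let $b:=\lfloor P/(4g^2)\rfloor$, and note that $b\ge P/(8g^2)$.

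\paragraph{One table.}
Choose independent uniformly random affine maps $h_1,\dots,h_g:\mathbb Z_P\to\mathbb Z_P$. Each sends any two distinct points to a uniformly random pair. For $a\in\{0,\dots,b-1\}$, define the \emph{path} $a$ by
\[
v^a_0:=a,\qquad k^a_s:=h_s(v^a_{s-1}),\qquad v^a_s:=\beta(k^a_s)\qquad(s=1,\dots,g).
\]
A path is \emph{isolated} if no other path has the same endpoint $v^a_g$. The table stores the maps $h_s$ and the sorted list of pairs $(v^a_g,a)$ for the isolated paths. This takes $O(g+b)=O(N/g^2)$ words. We say that the table \emph{covers} $k$ if $k=k^a_s$ for some isolated path $a$ and some $s$.

Given $v$, do the following for each $s\in[g]$. Apply $\beta\circ h_{s+1},\dots,\beta\circ h_g$ to $v$ in turn, and look up the result among the endpoints. If it is the endpoint of a stored path $a$, recompute $k^a_s$, and output it if $\beta(k^a_s)=v$. This takes time $\tO(g^2\tau)$ in total and outputs every covered preimage of $v$.

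\paragraph{The probability of being covered.}
Fix $k$, a path $a$ and a step $s$. Then $\Pr[k^a_s=k]=1/P$. For another path $a'$ and a step $u$, let $F$ be the event that $v^a_{u-1}\ne v^{a'}_{u-1}$ and $v^a_u=v^{a'}_u$. Given $h_1,\dots,h_{u-1}$, the event $F$ has probability at most $g/P$. We claim that
\[
\Pr[k^a_s=k\text{ and }F]\le g/P^2 .
\]
If $u\ne s$, expose the maps in order: the event at the later step has conditional probability at most $1/P$ or $g/P$, whatever happened before. If $u=s$, then on the event $v^a_{s-1}\ne v^{a'}_{s-1}$ the pair $(k^a_s,k^{a'}_s)$ is uniform, and it must lie in $\{k\}\times\beta^{-1}(\beta(k))$. This proves the claim.

If $a$ is not isolated, then $F$ occurs for some $a'$ and $u$. A union bound gives
\[
\Pr[k^a_s=k\text{ and $a$ is isolated}]\ge\frac1P-bg\cdot\frac{g}{P^2}\ge\frac{3}{4P}.
\]
For a fixed $s$, these events are disjoint for different $a$, since two paths with the same $k_s$ have the same endpoint. Their union $X_s$ therefore has probability at least $3b/(4P)$. For $s<s'$, exposing the maps in order gives $\Pr[X_s\cap X_{s'}]\le b^2/P^2$. Put $\mu:=gb/P$, so that $1/(8g)\le\mu\le1/4$. By inclusion-exclusion,
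\[
\Pr[k\text{ is covered}]\ge\frac{3\mu}{4}-\frac{\mu^2}{2}\ge\frac{\mu}{2}\ge\frac1{16g}.
\]

\paragraph{All tables.}
Take $\lceil16g\ln(2N)\rceil$ independent tables. With probability at least $1/2$, each of the $N$ original elements is covered by one of them. Fix such a choice. The tables occupy $O((N/g)\lg N)$ words. Querying all of them and removing duplicates takes time $\tO(g^3\tau)$. \qed

\section{Succinct Rank Data Structure over $\RLX$}\label{sec:rlx}

\subsection{Arbitrary Alphabets: Proof of Theorem~\ref{thm:rank}}

We view each token of $\bar m$ as one weighted request. A nonzero depth $a$ becomes $(m_j,\omega_j)=(a,1)$. A run of $\ell$ zeros becomes $(m_j,\omega_j)=(0,\ell)$. Requests of depth $0$ do not change the order of the letters. So if $y$ is the string with $\MTF(y)=(m_1,\dots,m_N)$, then
\[
L=y_1^{\omega_1}y_2^{\omega_2}\cdots y_N^{\omega_N}.
\]

\paragraph{Data structure.}
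There are at most $\sigma+\kappa$ distinct tokens. We number them, keep a table of their meanings, and store $\bar m$ by Theorem~\ref{thm:arith}. This takes $H_0(\bar m)+O((\sigma+\kappa)\lg n)+\tO(N^{3/4})$ bits, and any pair $(m_j,\omega_j)$ can be read in time $\tau=O(\lg n)$. We add the index of Theorem~\ref{thm:index} and the sums $\omega_1+\dots+\omega_j$ for all $j$ divisible by $g$. Since $N\le2\rho$, the total space is as claimed.

\paragraph{Query algorithm.}
Given a position $i$ of $L$, a binary search on the stored sums and at most $g$ reads find the token $j$ that contains $i$. They also give the offset $o\in[\omega_j]$ of $i$ in that token. Then $L_i=y_j$. The value $rk_L(c,i)$ equals $\Omega(c,j-1)+o$ if $c=y_j$, and $\Omega(c,j-1)$ otherwise. The time is $\tO(g^5)$. \qed

\medskip
The index sees the tokens only through reads, so it can also be attached to an unmodified Huffman-coded token stream. Storing the bit offset of every $g$-th token gives $\tau=\tO(g)$. With $T=g$ in Lemma~\ref{lem:short}, a side file of $\tO(n/t^{1/7})+O(\sigma\lg n)$ bits then decodes any $x_i$ in time $t\le n$.

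\subsection{Constant Alphabets}\label{sec:constrank}

Theorem~\ref{thm:const} follows from Lemma~\ref{lem:short} and the next lemma. The node values below that record the stack permutation and the counts are those of \cite{SW}. We build the trees over positions instead of tokens. This keeps all values small, which allows a larger branching factor, and it removes the need for a predecessor search.

\begin{lemma}\label{lem:constrank}
Let $\sigma=O(1)$. There is a constant $\eps>0$ such that, for $\lg n\le s\le n^\eps$, \textsc{Access} and \textsc{Rank} on $L$ can be supported in time $O(\lambda(s))$ with $|\RLX(L)|+O(n\lg n/s)$ bits.
\end{lemma}

\begin{proof}
Let $B$ be an integer with $2\le B\le\lg n$, to be fixed below. Let $S=B^h$ be the least power of $B$ with $S\ge s$, so that $S\le s^2$. Cut $\MTF(L)$ into blocks of length $S$. For a final incomplete block we store all answers explicitly.

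A token that occurs $f$ times in $\bar m$ is given the \emph{cost} $\lg(N/f)$, rounded up to a multiple of $1/S$. A token that does not occur has cost $\infty$. The value of a string $u$ of at most $S$ depths consists of:
\begin{itemize}
\item its length, and the lengths of its leading and trailing runs of zeros;
\item the permutation of stack positions that results from decoding $u$;
\item for each initial depth, how often the letter that starts there is output while decoding $u$;
\item the total cost $\gamma$ of the tokens of $u$ other than the leading and trailing runs of zeros.
\end{itemize}
The value of a concatenation is determined by the values of its parts. Permutations compose, and the counts add after the second vector is reindexed by the first permutation. The costs add, together with the cost of the run of zeros at the junction if that run is nonempty and has a nonzero depth on each side. So these values define an aB-tree on each block. The number of values is $|\Phi|\le s^C$, for a constant $C$ that depends only on $\sigma$.

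Put $B:=\lfloor\lg n/(8C\lg s)\rfloor$ and $\eps:=1/(16C)$. Then $B\ge2$, Theorem~\ref{thm:ab} applies, its tables take $O(n^{1/4})$ words, and $h=O(\lambda(s))$.

Consider the blocks with a given root value $\varphi$ of finite cost $\gamma$. Each is determined by its sequence of inner tokens. These sequences all expand to the same length, so none is a proper prefix of another. Under independent sampling of tokens with probabilities $f/N$, they are therefore disjoint events, each of probability at least $2^{-\gamma}$. Hence $\mathcal N(\varphi)\le2^\gamma$.

The inner tokens of the actual blocks are distinct token occurrences in $\bar m$. So the trees take at most $H_0(\bar m)+O(n/S)$ bits in total. For each block we also store its address, its root value, and the stack and letter counts at its start. This costs $O(\lg n)$ bits per block.

A \textsc{Rank} query starts from the stored stack and counts, and descends to the requested position. At each node it applies the combined permutation and counts of the children it skips, using one table look-up. At the leaf it applies the value of the leaf itself. The time is $O(h)$. An \textsc{Access} query takes $2\sigma=O(1)$ \textsc{Rank} queries.
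\end{proof}

\section{Shortcuts for Repetitive Texts}\label{sec:short}

It remains to prove Lemma~\ref{lem:short}. For each level $\ell=T,2T,4T,\dots$, up to the first with $\ell\ge n$, cut $[n]$ into the blocks $I_k:=((k-1)\ell,k\ell]\cap[n]$. Call a block \emph{marked} if it is the last block of its level, or if it meets the leftmost occurrence of some substring of $x$ of length $\ell$.

\paragraph{Data structure.}
Consider a marked block of level $2\ell$ and one of its halves. If the half has length $\ell$, we store the start of the leftmost occurrence of its content. We also store pointers to the one or two blocks of level $\ell$ that this occurrence meets, which are marked by definition. A shorter nonempty half is the last block of level $\ell$, and we point to it directly. For each marked block of level $T$ with last position $j$, we store $\pos(j)$. Finally, we store the numbers $C_c$.

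\paragraph{Query algorithm.}
The top level consists of one marked block. Starting from position $i$, each pointer leads in constant time to a position that holds the same character and lies in a marked block one level down. After $O(\lg n)$ steps we reach a marked block of level $T$. From the stored value $\pos(j)$, fewer than $T$ applications of Fact~\ref{fact:LF} and one more \textsc{Access} query return the character. The time is $O(Tt'+\lg n)$.

\paragraph{Space analysis.}
Each marked block costs $O(\lg n)$ bits, and there are $O(n/T)$ blocks over all levels. It remains to show that each level has $O(\delta_T(x)+1)$ marked blocks.

All but at most five blocks $I_k$ of level $\ell$ satisfy $k\ge3$ and $(k+2)\ell\le n$. If such a block is marked, then $I_{k-1}\cup I_k\cup I_{k+1}$ contains the leftmost occurrence of some substring. Each of the $\ell$ intervals of length $4\ell$ that start in $I_{k-2}$ lies inside $[n]$ and contains this occurrence. Each is therefore the leftmost occurrence of its own content. Different blocks give different starting positions, and leftmost occurrences at different positions have different contents. So the number of these marked blocks is at most $d_{4\ell}(x)/\ell\le4\delta_T(x)$.

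This proves Lemma~\ref{lem:short}, and with it Theorems~\ref{thm:main} and~\ref{thm:const}. \qed

\end{document}
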